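\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Adj}{\mathrm{Adj}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
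\newcommand{\h}{\mathrm{h}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Sw}{\mathrm{Sw}}
\newcommand{\Cusp}{\mathrm{Cusp}}
\newcommand{\Unit}{\mathrm{Unit}}
\newcommand{\adj}{\mathrm{adj}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\oplax}{\mathrm{oplax}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{Minimal presentations of coherent adjunctions in an $n$-category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call a presentation coherent if, in every strict $n$-category, its space of models maps by a trivial fibration to the space of left adjoint $1$-morphisms. For $3\leq n\leq\omega$, we prove that the coherent presentations are exactly the resolutions of the free adjunction $2$-category. This proves, for strict $n$-categories, a conjecture of Ara\'ujo, who treated $n\leq 4$. We also find the exact minimal size of a coherent presentation: $2,2,2,4$ cells in dimensions $0,1,2,3$, five cells in each further dimension, and three relations when $n$ is finite. The same method gives the minimal size of a coherent walking $\omega$-equivalence.
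\end{abstract}

\section{Introduction}

In this paper we determine, for every $3\leq n\leq\omega$, which lists of cells and relations describe a coherent adjunction in a strict $n$-category, and how short such a list can be. Ara\'ujo found such lists for $n=3$ in \cite{adj3} and for $n=4$ in \cite{adj4}. In \cite[Section 6]{adj4} he defined a presentation $\Adj_{(n,1)}$ for each finite $n$ and conjectured that it has the same property.

We state our result in the notation of \cite{adj4}. An $n$-categorical presentation $\PP$ generates an $n$-category $F(\PP)$, and $\Map(\PP,\CC)$ is the $n$-groupoid of functors $F(\PP)\to\CC$. The $1$-morphisms of $\CC$ that have a right adjoint span a full subgroupoid $\Map^L(\theta^{(1)},\CC)$ of the $n$-groupoid $\Map(\theta^{(1)},\CC)$ of all $1$-morphisms. Suppose $\PP$ has a distinguished $1$-cell $l:X\to Y$ between distinct $0$-cells. We call $\PP$ \textbf{coherent} if, for every strict $n$-category $\CC$, evaluation at $l$ defines a trivial fibration
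$$E_l:\Map(\PP,\CC)\to\Map^L(\theta^{(1)},\CC).$$
Thus the main theorem of \cite{adj4} says that $\Adj_{(4,1)}$ is coherent. Let $\Adj$ be the $2$-category freely generated by an adjunction $l\dashv r$ \cite{SS}. We call $\PP$ a \textbf{resolution of $\Adj$} if there is a weak equivalence $F(\PP)\to\Adj$ sending $l$ to $l$.

\begin{theorem}[Main Theorem]\label{main}
Let $3\leq n\leq\omega$.
\begin{enumerate}[(a)]
\item An $n$-categorical presentation is coherent if and only if it is a resolution of $\Adj$.
\item The presentation $\Adj_{(n,1)}$ is coherent.
\item A coherent $n$-categorical presentation has at least $2,2,2,4$ cells of dimensions $0,1,2,3$, at least $5$ cells of each finite dimension $k$ with $4\leq k\leq n$, and at least $3$ relations if $n$ is finite. There is a coherent presentation attaining all these bounds at once.
\end{enumerate}
\end{theorem}

The proof starts by viewing an adjunction in $\CC$ as an equivalence in an auxiliary $\omega$-category, whose objects are $1$-morphisms of $\CC$. This turns any weakly contractible computad with two objects into a resolution of $\Adj$, with all cells moved up by one dimension. Parts (a) and (b) then follow from lifting arguments. For the upper bound in (c), we place all the relations needed in a given dimension side by side in a single cell. We recover each of them by closing up the others into scalars, and four more cells make these scalars invertible. For the lower bound, we show that four cells are needed to create and destroy scalars. An $\omega$-category of partial bijections shows that these four never suffice.

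Section \ref{more} treats the other restriction maps considered in \cite{adj4}, as well as adjunctions and equivalences between higher morphisms.

\begin{remark}
As in \cite{adj4}, all higher categories are strict, while invertibility is weak. We make no claim about weak $n$-categories.
\end{remark}

\subsection{The size of a coherent adjunction}

The numbers $c_k$ of $k$-cells in $\Adj_{(\omega,1)}$ satisfy $c_k=2c_{k-1}+c_{k-2}$ for $k\geq 4$, so they grow like $(1+\sqrt2)^k$. Theorem \ref{main} shows that no growth is necessary.
\begin{center}
\begin{tabular}{l|cccccccc}
dimension & 0 & 1 & 2 & 3 & 4 & 5 & 6 & $\cdots$\\ \hline
$\Adj_{(\omega,1)}$ & 2 & 2 & 2 & 4 & 10 & 24 & 58 & $\cdots$\\
minimum & 2 & 2 & 2 & 4 & 5 & 5 & 5 & $\cdots$
\end{tabular}
\end{center}
For finite $n$, the least total number of cells and relations is $5n-2$. This is an improvement already for $n=4$: the presentation in \cite{adj4} has $20$ cells and $12$ relations, and the minimum is $15$ cells and $3$ relations.

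\subsection{Coherence}

A coherence theorem can say that certain data exist in an essentially unique way, or it can say that all diagrams commute. Our definition of a coherent presentation is a statement of the first kind. Being a resolution of $\Adj$ is a statement of the second kind: it implies that any two parallel $k$-morphisms of $F(\PP)$ with $k\geq 3$ are equivalent, and equal if $k=n$. Part (a) says that for adjunctions the two kinds agree. In particular, every higher analogue of the swallowtail and butterfly cells exists in $F(\Adj_{(n,1)})$.

\subsection{Related work}

The swallowtail relations were studied in \cite{verity,gurski,piotr} and the butterfly relations in \cite{BV}. The results we extend most directly are those of \cite{adj3,adj4}.

Riehl and Verity \cite{RV} proved that $\Adj$ classifies left adjoints in weak $(\infty,2)$-categories; see \cite{RR,abellan} for recent approaches. Part (a) is a counterpart for strict computads and their Gray mapping objects. We use their observation that the morphisms of $\Adj$ factor uniquely under horizontal composition, together with labelled strands in the style of \cite{KL}.

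Riehl and Shulman \cite[Theorems 11.13 and 11.14]{RS} showed, for Segal types, that an adjunction with one swallowtail coherence amounts to a half-adjoint equivalence between hom-types. This is the closest precedent for part (b). The idea of converting adjunction data into equivalence data is taken from there, and Section \ref{transp} gives it a strict algebraic form.

Ozornova and Rovelli \cite{OR} proposed a coherent walking $\omega$-equivalence, with $3\cdot2^{k-1}$ cells in dimension $k\geq1$, and its contractibility was proved in \cite{HLOR}. Fujii, Hoshino and Maehara \cite{FHM} gave another proof and also treated half-adjoint equivalences. We therefore claim no novelty for Section \ref{adjeq}, which is included because we need a relative form of the lifting argument. A conjectural self-dual model, also of exponential size, appears in \cite{had}. We know of no earlier model, for equivalences or for adjunctions, with a bounded number of cells per dimension, and of no earlier form of part (c). In its proof we use the standard abelianization of computads \cite{polybook}. Detecting invertibility on closed diagrams is a familiar idea in topological field theory, see for example \cite{tori}.

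\subsection{Future work}

The boundaries of the cells in our minimal presentation are constructed inductively and depend on choices. It would be useful to have closed formulas for them. We also do not know whether the bounds in part (c) remain the same for weak $n$-categories.

\section{Background}

We fix notation and state the results from the literature that the proofs use.

\subsection{Strict $n$-categories}

We regard an $n$-category as an $\omega$-category having only identities above dimension $n$. The inclusion of $n$-categories has a left adjoint $\tau_n$, which identifies $n$-morphisms joined by a zigzag of $(n+1)$-morphisms. We let $\tau_\omega$ be the identity. We write $\CC_{\leq n}$ for the subcategory of $\CC$ obtained by discarding the nonidentity morphisms above dimension $n$.

The $j$-source and $j$-target are $s_j$ and $t_j$, and $b\circ_j a$ is defined when $t_ja=s_jb$. We write $ba$ for $b\circ_0a$. In composites we identify a morphism with its iterated identities. The \textbf{dimension} $\dim a$ is the least $i$ such that $a$ is an $i$-morphism or an iterated identity on one. Two $k$-morphisms are \textbf{parallel} if $k=0$ or if they have the same source and the same target. Parallel morphisms $x,y$ have a hom $\omega$-category $\CC(x,y)$.

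\subsection{Equivalences}

The \textbf{equivalences} of $\CC$ form the largest class of morphisms with the following property: for each $k$-morphism $f:x\to y$ in the class there are $g:y\to x$ and morphisms $g\circ_{k-1}f\to\id_x$ and $f\circ_{k-1}g\to\id_y$ in the class. We write $x\simeq y$ if there is an equivalence $x\to y$. An \textbf{$\omega$-groupoid} is an $\omega$-category all of whose morphisms are equivalences. A \textbf{weak equivalence} is a functor which is surjective up to $\simeq$ on objects, and on the objects of all hom $\omega$-categories.

We use the following facts freely; see \cite[Section 4]{LMW} and \cite[Section 1.2]{HLOR}. The relation $\simeq$ is a congruence, so that we can form the homotopy $k$-category $\h_k(\CC)$. A $k$-morphism is an equivalence exactly when it is invertible in $\h_k(\CC)$. Equivalences are closed under all compositions and are preserved by functors. A weak equivalence reflects equivalences, and it reflects $\simeq$ between parallel morphisms. Composition with a $1$-equivalence induces weak equivalences of hom $\omega$-categories \cite[Lemma 4.6]{LMW}.

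\subsection{Fibrations}

Let $\theta^{(k)}$ be the free $k$-morphism and $\partial\theta^{(k)}$ its boundary.

\begin{theorem}[{\cite[Theorem 4.39, Sections 5 and 6]{LMW}}]
There is a model structure on $\omega$-categories with the above weak equivalences, whose cofibrations are generated by the inclusions $\partial\theta^{(k)}\to\theta^{(k)}$. Every object is fibrant. There is a model structure on $n$-categories whose fibrations and weak equivalences are those of $\omega$-categories.
\end{theorem}

\begin{theorem}[{\cite[Section 6]{FHM}}]\label{equifib}
A functor $p:\CC\to\DD$ is a fibration if and only if, for every $k\geq0$ and every $k$-morphism $x$ of $\CC$, every equivalence with source $px$ lifts to an equivalence with source $x$.
\end{theorem}

So a fibration induces fibrations on hom $\omega$-categories, and for $n$-groupoids the fibrations and trivial fibrations are those of \cite{adj4}.

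We call $\CC$ \textbf{$j$-full} if there is a morphism $x\to y$ for all parallel $j$-morphisms $x,y$. We call $\CC$ \textbf{weakly contractible} if $\CC\to*$ is a weak equivalence. Since $\CC$ is fibrant, this holds exactly when $\CC$ is nonempty and $j$-full for every $j\geq0$. In that case $\CC$ is an $\omega$-groupoid.

\subsection{Adjunctions}

An \textbf{adjunction} in $\CC$ consists of $l:X\to Y$, $r:Y\to X$, $u:\id_X\to rl$ and $c:lr\to\id_Y$ such that $(cl)\circ_1(lu)\simeq\id_l$ and $(rc)\circ_1(ur)\simeq\id_r$. A weak equivalence induces a biequivalence on $\h_2$. It therefore reflects the property of being an adjunction, and the properties of $l$ and of $(l,r,u)$ of extending to one.

\subsection{Presentations}

We write $\PP^*$ for the free $\omega$-category on a computad $\PP$. Inclusions of computads induce cofibrations. An \textbf{$n$-categorical presentation} is a computad $\PP$ with no cells above dimension $n+1$. Its $(n+1)$-cells are called \textbf{relations}, and $F(\PP)=\tau_n\PP^*$. For $n=\omega$ it is an arbitrary computad.

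An \textbf{$m$-context} is a finite sequence of operations $b\circ_j-$ or $-\circ_jb$, where $j<m$ and $b$ is an $m$-morphism. If it can be applied to an $m$-morphism, then it can be applied to all parallel ones and to the morphisms between them. We need two standard facts about $\PP^*$ \cite{polybook}.
\begin{enumerate}[(P1)]
\item Every nonidentity $(m+1)$-morphism is a $\circ_m$-composite of morphisms $\kappa(e)$, where $e$ is an $(m+1)$-cell and $\kappa$ is an $m$-context.
\item Counting the $m$-cells in an $m$-morphism $A$, for $m\geq1$, gives a well-defined element $[A]$ of the free commutative monoid on the set $\PP_m$ of $m$-cells. It is additive for $\circ_j$ when $j<m$, and it vanishes exactly on identities.
\end{enumerate}
It follows that in $\PP^*$ we have
\begin{equation}\label{dim}
\dim(b\circ_ja)=\max(\dim a,\dim b).
\end{equation}
Indeed, if the maximum is at most $j$ then $a=b=b\circ_ja$, and otherwise (P2) applies.

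\subsection{Functor categories}

The Gray tensor product has two internal homs, and functors $\B\to[\A,\CC]_{\oplax}$ correspond naturally to functors $\A\to[\B,\CC]_{\lax}$. We call these functors \textbf{transposes} of each other.

\begin{theorem}[{\cite[Sections 5 and 6]{AL}}]\label{gray}
If $\B'\to\B$ is a (trivial) cofibration, then $[\B,\CC]_{\lax}\to[\B',\CC]_{\lax}$ is a (trivial) fibration. If $\CC$ is an $n$-category, so are both internal homs into $\CC$.
\end{theorem}

We let $\Map(\A,\CC)$ be the largest $\omega$-groupoid contained in $[\A,\CC]_{\oplax}$, and we put $\Map(\PP,\CC)=\Map(F(\PP),\CC)$. The components of an equivalence in $[\A,\CC]_{\oplax}$ are equivalences \cite[Section 4]{AL}, so this is the mapping groupoid of \cite{adj4}. If $\CC$ is an $n$-category, transposition gives $\Map(\A,\CC)=\Map(\tau_n\A,\CC)$.

\section{The presentations}

We associate to each $\omega$-category $\EE$ with two objects an $\omega$-category $\Adj[\EE]$. All our presentations arise from this construction.

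\subsection{Adjunctions as equivalences}\label{transp}

\begin{definition}
Let $X,Y$ be objects of $\CC$. The set of objects of $\TT=\TT_\CC(X,Y)$ is the disjoint union of the $1$-morphisms $l:X\to Y$, called \textbf{left objects}, and the $1$-morphisms $r:Y\to X$, called \textbf{right objects}. The hom $\omega$-categories are
$$\TT(l,l')=\CC(l',l),\quad \TT(r,r')=\CC(r,r'),\quad \TT(l,r)=\CC(\id_X,rl),\quad \TT(r,l)=\CC(lr,\id_Y).$$
We use the letters $\lambda,\rho,u,c$ for morphisms of any dimension of these four kinds. Writing $1$ for the identity on the appropriate $1$-morphism, we define composition along objects by
\begin{align*}
\lambda'\diamond\lambda&=\lambda\circ_1\lambda', & u\diamond\lambda&=(1\lambda)\circ_1u, & \lambda\diamond c&=c\circ_1(\lambda1), & c\diamond u&=(c1)\circ_1(1u),\\
\rho'\diamond\rho&=\rho'\circ_1\rho, & \rho\diamond u&=(\rho1)\circ_1u, & c\diamond\rho&=c\circ_1(1\rho), & u\diamond c&=(1c)\circ_1(u1).
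\end{align*}
\end{definition}

\begin{lemma}\label{T}
This defines an $\omega$-category, naturally in $(\CC,X,Y)$. A tuple $(l,r,u,c)$ is an adjunction in $\CC$ if and only if $u$ and $c$ are weakly inverse $1$-morphisms of $\TT$.
\end{lemma}

\begin{proof}
The eight formulas define functors of hom $\omega$-categories, and the unit laws are clear. For associativity, fix $k\geq2$ and let $\mathcal K$ be the $2$-category formed by the objects, $1$-morphisms and $k$-morphisms of $\CC$. Given $a:Z\to X$ and $b:Z\to Y$, assign the set $\mathcal K(la,b)$ to a left object $l$ and the set $\mathcal K(a,rb)$ to a right object $r$. Let $\lambda,\rho,u,c$ act on these sets by sending $x$ to
$$x\circ_1(\lambda a),\qquad(\rho b)\circ_1x,\qquad(rx)\circ_1(ua),\qquad(cb)\circ_1(lx),$$
respectively. By the interchange law, this action takes $\diamond$ to composition of functions. A morphism is recovered from its action on $x=\id_l$ or on $x=\id_r$, so $\diamond$ is associative. The last assertion holds because $c\diamond u$ and $u\diamond c$ are the two snake composites.
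\end{proof}

Note that a morphism of kind $\lambda$ or $\rho$, or any $k$-morphism of $\TT$ with $k\geq2$, is an equivalence in $\TT$ exactly when it is one in $\CC$.

\subsection{Labelled string diagrams}

Let $\EE$ be an $\omega$-category with exactly two objects $L,R$, and write $\diamond$ for its composition along objects. A \textbf{$k$-arc} is a $k$-morphism of one of its four hom $\omega$-categories. We draw it as a labelled strand and give it a formal boundary in the free category on $l:X\to Y$ and $r:Y\to X$:
\begin{center}
\begin{tabular}{l|cccc}
label in & $\EE(L,L)$ & $\EE(R,R)$ & $\EE(L,R)$ & $\EE(R,L)$\\ \hline
strand & through strand & through strand & cup & cap\\
boundary & $l\to l$ & $r\to r$ & $\id_X\to rl$ & $lr\to\id_Y$
\end{tabular}
\end{center}

\begin{definition}
The objects and $1$-morphisms of $\Adj[\EE]$ are those of the free category on $l$ and $r$. A $(k+2)$-morphism is a horizontally composable word of $k$-arcs, where we allow an empty word at $X$ and one at $Y$. Its \textbf{shape} is the word of the kinds of its arcs. The hom $\omega$-category between two $1$-morphisms is the disjoint union, over all shapes with that boundary, of the corresponding products of homs of $\EE$. The operation $\circ_0$ is concatenation. The operation $\circ_1$ stacks two diagrams and composes the labels along each strand.
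\end{definition}

Here is the precise meaning of $\beta\circ_1\alpha$. Let $w$ be the word in $l,r$ along which $\alpha$ and $\beta$ are stacked. The gaps of $w$, including its two ends, are labelled alternately by $X$ and $Y$. A $Y$-gap is either spanned by a cup of $\alpha$ or carries a possibly empty row of caps of $\alpha$. An $X$-gap is either spanned by a cap of $\beta$ or carries a possibly empty row of cups of $\beta$. Cutting at the gaps that are not spanned writes the pair $(\beta,\alpha)$ uniquely as a concatenation of single caps of $\alpha$, single cups of $\beta$, and \textbf{zigzags}.

A zigzag consists of a subword $w_1\cdots w_p$, with $p\geq1$, and arcs $a_0,\dots,a_p$, where $a_{i-1}$ and $a_i$ meet at $w_i$. The inner arcs are alternately cups of $\alpha$ and caps of $\beta$. The outer arcs are through strands: $a_0$ lies in $\alpha$ if $w_1=l$ and in $\beta$ if $w_1=r$, while $a_p$ lies in $\beta$ if $w_p=l$ and in $\alpha$ if $w_p=r$. The word $\beta\circ_1\alpha$ is obtained by replacing each zigzag by the single arc $a_0\diamond\cdots\diamond a_p$.

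The interchange and unit laws are immediate. Labels are always read from source to target along an $l$-strand, from target to source along an $r$-strand, and from left to right along a cup or cap. These directions agree along every zigzag with the direction of the resulting arc. So both bracketings of a triple stack label each strand by the composite of the same sequence, and $\circ_1$ is associative. On each pair of shapes, $\circ_0$ and $\circ_1$ are functors of $\omega$-categories. Hence $\Adj[\EE]$ is an $\omega$-category.

\begin{proposition}\label{univ}
The single arcs identify $\EE$ with the full subcategory of $\TT_{\Adj[\EE]}(X,Y)$ on $l$ and $r$. By restriction, a functor $\Adj[\EE]\to\CC$ is the same as a pair of objects $X,Y$ of $\CC$ together with a functor $\EE\to\TT_\CC(X,Y)$ sending $L$ to a left object and $R$ to a right object.
\end{proposition}

\begin{proof}
Each arc contributes two letters to the boundary of a word, so the words in the four relevant homs are single arcs. By the definition of $\circ_1$, the eight formulas for $\diamond$ give the composition of $\EE$. This proves the first assertion.

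Given a functor $\EE\to\TT_\CC(X,Y)$ as stated, we must send a word of arcs to the $\circ_0$-composite of the images of its labels. This preserves identities and $\circ_0$, and it preserves $\circ_j$ for $j\geq2$ by interchange. Again by interchange, it suffices to check that it preserves $\circ_1$ on a zigzag. For $p=1$ this is the definition of $\diamond$. For $p=2$ it follows from the equations
$$(\rho\lambda)\circ_1u=\rho\diamond u\diamond\lambda,\qquad c\circ_1(\lambda\rho)=\lambda\diamond c\diamond\rho$$
in $\CC$. For $p\geq3$, according to whether $w_1$ is $l$ or $r$, we use one of the equations
\begin{align*}
(c\beta')\circ_1(\lambda u\alpha')&=\beta'\circ_1\big((\lambda\diamond c\diamond u)\alpha'\big),\\
(\rho c\beta')\circ_1(u\alpha')&=\big((\rho\diamond u\diamond c)\beta'\big)\circ_1\alpha'.
\end{align*}
These hold in $\CC$ by interchange. They replace the zigzag by one with $p-2$ letters and the same composite label, and we conclude by induction.
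\end{proof}

\begin{corollary}\label{resolution}
Let $\QQ$ be a computad with $0$-cells $L,R$. Then $\Adj[\QQ^*]$ is free on a computad $\Adj[\QQ]$, consisting of $X,Y,l,r$ and one $(k+1)$-cell for each $k$-cell of $\QQ$ with $k\geq1$. If $\QQ^*$ is weakly contractible, then forgetting labels gives a trivial fibration $\tau_n\Adj[\QQ]^*\to\Adj$ for all $2\leq n\leq\omega$.
\end{corollary}

\begin{proof}
The $k$-morphisms of $\TT_\CC(X,Y)$ are $(k+1)$-morphisms of $\CC$. So, by Proposition \ref{univ}, attaching a $k$-cell to $\EE$ attaches a $(k+1)$-cell to $\Adj[\EE]$. This gives the first assertion.

If $\mathcal I$ is the free isomorphism $L\cong R$, then $\Adj[\mathcal I]$ has the universal property of $\Adj$. Thus the $2$-morphisms of $\Adj$ are the shapes. The functor $\Adj[\QQ^*]\to\Adj[\mathcal I]$ is bijective on objects and $1$-morphisms, and its fibre over a shape is a finite product of homs of $\QQ^*$. When $\QQ^*$ is weakly contractible, these products are nonempty and $j$-full for all $j$, so the functor is a trivial fibration. After applying $\tau_n$ we still have the lifts in dimensions at most $n$, and parallel $n$-morphisms with the same image have become equal. So we again have a trivial fibration.
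\end{proof}

\subsection{The presentation $\Adj_{(n,1)}$}

\begin{definition}[{\cite[Section 6]{adj4}}]
An \textbf{adjoint equivalence structure} on a $1$-morphism $f:x\to y$ consists of morphisms
$$g:y\to x,\qquad\varepsilon:fg\to\id_y,\qquad\eta:\id_x\to gf,\qquad\zeta:(\varepsilon f)\circ_1(f\eta)\to\id_f,$$
together with adjoint equivalence structures on $\varepsilon$, $\eta$ and $\zeta$, regarded as $1$-morphisms of hom $\omega$-categories.
\end{definition}

Unfolding this recursion from a $1$-cell $f:L\to R$ gives a computad $\Eq$, with one copy of $(g,\varepsilon,\eta,\zeta)$ for each finite word in the letters $\varepsilon,\eta,\zeta$. Its cells of positive dimension come in pairs $(f,g)$, and both composites of each pair are joined to identities by further cells. Hence all these cells are equivalences in $\Eq^*$.

We put $\Adj_{(\omega,1)}=\Adj[\Eq]$. The cells $f,g,\varepsilon,\eta,\zeta$ become the unit $u$, the counit $c$, the cusps $C_r:u\diamond c\to\id_r$ and $C_l^{-1}:\id_l\to c\diamond u$, and the swallowtail
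$$\SW:(C_r\diamond u)\circ_2(u\diamond C_l^{-1})\to\id_u.$$
The remaining cells form adjoint equivalence structures on $C_r$, $C_l^{-1}$ and $\SW$. For finite $n$, discarding the cells above dimension $n+1$ gives the presentation $\Adj_{(n,1)}$ of \cite[Section 6]{adj4}, except that each relation is listed together with its reverse. Thus $F(\Adj_{(n,1)})=\tau_n\Adj[\Eq]^*$ for all $n$.

\section{Proof of the main Theorem}

Fix $3\leq n\leq\omega$. Theorem \ref{main} follows from five propositions, which we prove in turn in the five subsections below.

\begin{proposition}\label{eqcontr}
The $\omega$-category $\Eq^*$ is weakly contractible.
\end{proposition}

\begin{proposition}\label{rescoh}
Every resolution of $\Adj$ is coherent.
\end{proposition}

\begin{proposition}\label{cohres}
Every coherent presentation is a resolution of $\Adj$.
\end{proposition}

\begin{proposition}\label{upper}
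There is a computad $\QQ$ with $2,2,4$ cells of dimensions $0,1,2$ and $5$ cells of each higher dimension, such that $\QQ^*$ is weakly contractible. For each $k\geq3$, if the five $k$-cells are read as relations, then two of them follow from the other three.
\end{proposition}

\begin{proposition}\label{lower}
Every resolution of $\Adj$ satisfies the lower bounds in Theorem \ref{main}(c).
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) consists of Propositions \ref{rescoh} and \ref{cohres}. By Proposition \ref{eqcontr} and Corollary \ref{resolution}, $\Adj_{(n,1)}$ is a resolution of $\Adj$, which gives (b). The lower bounds in (c) follow from (a) and Proposition \ref{lower}. To attain them, take $\Adj[\QQ]$ with $\QQ$ as in Proposition \ref{upper}. If $n$ is finite, discard the cells above dimension $n+1$ and the two redundant relations. The result is a resolution of $\Adj$ by Corollary \ref{resolution}, so it is coherent by (a).
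\end{proof}

\subsection{Adjoint equivalences lift along fibrations}\label{adjeq}

\begin{lemma}\label{division}
Let $\Phi:\mathcal U\to\mathcal V$ and $\Phi':\mathcal U'\to\mathcal V'$ be weak equivalences, and let $p:\mathcal U\to\mathcal U'$ and $q:\mathcal V\to\mathcal V'$ be fibrations with $q\Phi=\Phi'p$. Given objects $v\in\mathcal V$ and $x'\in\mathcal U'$ and an equivalence $e':\Phi'x'\to qv$, there are an object $x$ over $x'$ and an equivalence $e:\Phi x\to v$ over $e'$.
\end{lemma}

\begin{proof}
Choose an equivalence $e_0:\Phi x_0\to v$. Since $\h_1(\Phi')$ is fully faithful, there is an equivalence $a':px_0\to x'$ with $e'\circ_0\Phi'(a')\simeq qe_0$. Lift it to an equivalence $a:x_0\to x$, with weak inverse $\bar a$. Then $e_1=e_0\circ_0\Phi(\bar a)$ is an equivalence and $qe_1\simeq e'$. Lifting a $2$-equivalence $qe_1\to e'$ gives $e$.
\end{proof}

\begin{lemma}\label{lifteq}
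Let $p:\CC\to\DD$ be a fibration and $f$ an equivalence in $\CC$. Every adjoint equivalence structure on $pf$ lifts to one on $f$. The lift can be chosen to extend a given lift of $(g,\varepsilon)$, or of $(g,\varepsilon,\eta,\zeta)$, provided the given morphisms are equivalences.
\end{lemma}

\begin{proof}
Passing to homs, we may assume $f:x\to y$ is a $1$-morphism. All the morphisms of the structure on $pf$ are equivalences. Apply Lemma \ref{division} to the weak equivalence $\CC(y,x)\to\CC(y,y)$ given by composition with $f$, its analogue in $\DD$, and $v=\id_y$. This gives $g$ and an equivalence $\varepsilon$. The functor
$$\CC(\id_x,gf)\to\CC(f,f),\qquad\eta\mapsto(\varepsilon f)\circ_1(f\eta)$$
is a weak equivalence, because $f$ and $\varepsilon f$ are equivalences, and the same holds in $\DD$. Applying Lemma \ref{division} with $v=\id_f$ gives $\eta$ and an equivalence $\zeta$. It follows that $f\eta$ is an equivalence, and hence so is $\eta$. We now repeat the construction for $\varepsilon$, $\eta$ and $\zeta$, by induction on the length of the words indexing the cells of $\Eq$. If some lifts are given, we skip the corresponding steps.
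\end{proof}

\begin{proof}[Proof of Proposition \ref{eqcontr}]
The inclusion $\{L\}\to\Eq^*$ has the left lifting property against fibrations: first lift the image of $f$ to an equivalence, and then use Lemma \ref{lifteq}. So it is a trivial cofibration.
\end{proof}

\subsection{Resolutions are coherent}

\begin{lemma}\label{thicken}
Let $G$ be an $\omega$-groupoid. Every functor $\theta^{(k)}\to G$ extends along some cofibration $\theta^{(k)}\to\B$ with $\B$ weakly contractible. For any $\CC$, evaluation at an object of $\theta^{(k)}$ is a trivial fibration $[\B,\CC]_{\lax}\to\CC$.
\end{lemma}

\begin{proof}
Let $a$ be the given $k$-morphism. Factor $s_0a:*\to G$ as a trivial cofibration $*\to\B'$ followed by a fibration. By Theorem \ref{equifib} we can lift $s_1a,\dots,s_{k-1}a,a$ to $\B'$ in turn, each with the preceding lift as its source. Now factor the resulting $\theta^{(k)}\to\B'$ as a cofibration $\theta^{(k)}\to\B$ followed by a trivial fibration. Each object of $\theta^{(k)}$ gives a trivial cofibration $*\to\B$, so the last assertion follows from Theorem \ref{gray}.
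\end{proof}

\begin{lemma}\label{transpose}
Let $i:\A\to\A'$ be a functor of $n$-categories. Suppose that certain functors from $\A$ to $n$-categories, including $i$, are called \textbf{admissible}, and that the following hold.
\begin{enumerate}[(1)]
\item If $H$ is admissible, so is every composite $pH$. If $p$ is a trivial fibration and $pH$ is admissible, so is $H$.
\item If $p:\CC\to\DD$ is a fibration of $n$-categories and $H:\A\to\CC$ is admissible, then every extension of $pH$ along $i$ lifts to an extension of $H$ along $i$.
\end{enumerate}
Then for every $n$-category $\CC$, restriction is a trivial fibration from $\Map(\A',\CC)$ to the full subgroupoid $G\subset\Map(\A,\CC)$ of admissible functors.
\end{lemma}

\begin{proof}
Restriction lands in $G$ by (1). It is surjective on objects by (2), applied to $\CC\to*$. Let $k\geq1$ and consider compatible functors $\partial\theta^{(k)}\to\Map(\A',\CC)$ and $\theta^{(k)}\to G$. Extend the second to $\B\to G$ by Lemma \ref{thicken}. Transposing gives a commutative square
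$$\begin{array}{ccc}
\A & \longrightarrow & [\B,\CC]_{\lax}\\
\big\downarrow & & \big\downarrow\\
\A' & \longrightarrow & [\partial\theta^{(k)},\CC]_{\lax}.
\end{array}$$
The right side is a fibration of $n$-categories by Theorem \ref{gray}. The top is admissible by (1), since its composite with a trivial fibration $[\B,\CC]_{\lax}\to\CC$ is an object of $G$. So the square has a diagonal by (2). Its transpose $\B\to[\A',\CC]_{\oplax}$ lands in $\Map(\A',\CC)$, because $\B$ is an $\omega$-groupoid. The restriction of this transpose to $\theta^{(k)}$ solves the original lifting problem.
\end{proof}

\begin{lemma}\label{Tfib}
Let $p:\CC\to\DD$ be a fibration and $l:X\to Y$ a left adjoint in $\CC$. Let $\mathcal S\subset\TT_\CC(X,Y)$ be the full subcategory of objects equivalent to $l$. Then $\mathcal S\to\TT_\DD(pX,pY)$ is a fibration.
\end{lemma}

\begin{proof}
The functor is a fibration on homs. By Theorem \ref{equifib}, it remains to lift a $1$-equivalence $e':px\to y'$, where $x\in\mathcal S$. By Lemma \ref{T}, $\mathcal S$ contains both a left and a right object. So there is an equivalence $e_0:x\to x_0$, with $x_0$ of the same kind as $y'$. We have $e'\simeq\gamma'\diamond pe_0$ for some equivalence $\gamma':px_0\to y'$.

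Now $\gamma'$ is a $2$-equivalence of $\DD$, going from $px_0$ to $y'$ for right objects and the other way for left objects. In the first case lift it along $p$. In the second case lift a weak inverse of it, and take a weak inverse of the lift. Either way we get an object $y$ over $y'$ and an equivalence $\gamma:x_0\to y$ in $\mathcal S$ with $p\gamma\simeq\gamma'$. Then $p(\gamma\diamond e_0)\simeq e'$. Since we have a fibration on homs, $\gamma\diamond e_0$ is equivalent to a lift of $e'$.
\end{proof}

\begin{lemma}\label{liftadj}
Let $\PP$ be a resolution of $\Adj$. Then $l:\theta^{(1)}\to F(\PP)$ satisfies the hypotheses of Lemma \ref{transpose}, the admissible functors being the left adjoint $1$-morphisms.
\end{lemma}

\begin{proof}
Functors preserve left adjoints and weak equivalences reflect them. This gives (1) and the admissibility of $l$.

We prove (2) first for $\A_0=\tau_n\Adj[\Eq]^*$ in place of $F(\PP)$. Let $l$ be a left adjoint in $\CC$. By Proposition \ref{univ}, an extension of $pl$ to $\A_0$ is a functor $\Eq^*\to\TT_\DD(pX,pY)$ sending $L$ to $pl$ and $R$ to a right object. Since $\{L\}\to\Eq^*$ is a trivial cofibration, Lemma \ref{Tfib} gives a lift $\Eq^*\to\mathcal S$ sending $L$ to $l$. It sends $R$ to a right object, so it defines the required functor $\A_0\to\CC$.

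In general, work in the model category of $n$-categories. Factor $\A_0\amalg_{\theta^{(1)}}F(\PP)\to\Adj$ as a cofibration into some $\A_1$ followed by a trivial fibration. Both $\A_0$ and $F(\PP)$ are cofibrant under $\theta^{(1)}$ and map to $\Adj$ by weak equivalences, so both map to $\A_1$ by trivial cofibrations. An extension of $pl$ to $F(\PP)$ extends to $\A_1$, because $\DD$ is fibrant. Lift its restriction to $\A_0$ by the previous paragraph, extend this lift along the trivial cofibration $\A_0\to\A_1$, and restrict to $F(\PP)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rescoh}]
Combine Lemmas \ref{transpose} and \ref{liftadj}.
\end{proof}

\subsection{Coherent presentations are resolutions}

\begin{lemma}\label{endo}
If $\PP$ is coherent, every functor $H:F(\PP)\to F(\PP)$ fixing $l$ is a weak equivalence.
\end{lemma}

\begin{proof}
Since $E_l(H)=E_l(\id)$, there is a $1$-morphism $\id\to H$ in $\Map(\PP,F(\PP))$. Extend it to $\B$ by Lemma \ref{thicken} and transpose, to get a functor $F(\PP)\to[\B,F(\PP)]_{\lax}$. Its composites with two trivial fibrations are $\id$ and $H$. The claim follows by two applications of the $2$ out of $3$ property.
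\end{proof}

\begin{proof}[Proof of Proposition \ref{cohres}]
Let $\PP$ be coherent. We already know that $\Adj_{(n,1)}$ is a resolution of $\Adj$ and is coherent. Applying $E_l$ to identity functors shows that $l$ is a left adjoint in both $F(\PP)$ and $F(\Adj_{(n,1)})$. As trivial fibrations are surjective on objects, there are functors in both directions between these $n$-categories which preserve $l$. Both composites are weak equivalences by Lemma \ref{endo}. By the $2$ out of $6$ property, $F(\PP)\to F(\Adj_{(n,1)})$ is a weak equivalence, and we compose it with the weak equivalence to $\Adj$.
\end{proof}

\subsection{Five cells are enough}

We build the computad of Proposition \ref{upper} one dimension at a time.

\begin{definition}
Let $m\geq2$ and let $\QQ$ be a finite computad with $0$-cells $L,R$ and no cells above dimension $m$. Let $K_m\subset\Z^{\QQ_m}$ be the subgroup generated by the differences $[A]-[B]$ of parallel $m$-morphisms. We call $\QQ$ an \textbf{$m$-stage} if $\QQ^*$ is $j$-full for all $j<m$ and $K_m$ has rank $2$ or $3$.
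\end{definition}

Fix an $m$-stage $\QQ$. A \textbf{scalar} at an object $o$ is an $m$-morphism parallel to the identity $m$-morphism $1_o$. By the Eckmann--Hilton argument, the compositions $\circ_0,\dots,\circ_{m-1}$ agree on the scalars at $o$ and make them a commutative monoid. An $m$-morphism is a \textbf{loop} at $o$ if its $0$-source and $0$-target are both $o$.

\begin{lemma}\label{close}
One can assign to each loop $A$ at $o$ a scalar $\cl A$ at $o$, with the following properties.
\begin{enumerate}[(i)]
\item If $A,B$ are parallel loops, then $[\cl A]-[\cl B]=[A]-[B]$.
\item Suppose that $A,B$ are parallel loops, that $U,U'$ and $W,W'$ are parallel pairs of $m$-morphisms, and that $UAW$ is defined. Then a single $m$-context sends $UAW$ to $U\cl AW$ and $U'BW'$ to $U'\cl BW'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_0=A$. For $j=1,\dots,m-1$, suppose the $(j-1)$-source and $(j-1)$-target of $A_{j-1}$ are identities on $o$. By $j$-fullness there are $(j+1)$-morphisms $b_j:\id_o\to s_jA_{j-1}$ and $b_j':t_jA_{j-1}\to\id_o$. Put $A_j=b_j'\circ_jA_{j-1}\circ_jb_j$ and $\cl A=A_{m-1}$. We make the same choices for parallel loops, which gives (i). By interchange,
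$$UA_jW=\big((t_jU)\,b'_j\,(t_jW)\big)\circ_j(UA_{j-1}W)\circ_j\big((s_jU)\,b_j\,(s_jW)\big).$$
The two outer terms depend only on the boundaries of $U$, $A$ and $W$, which gives (ii).
\end{proof}

We refer to an application of (ii) as \textbf{closing} a factor.

\begin{lemma}\label{lattice}
Let $S_L$ and $S_R$ be scalars at $L$ and $R$. There are scalar multiples $Z_L$ of $S_L$ and $Z_R$ of $S_R$, and a scalar $J$ at $L$, such that $[Z_L]$, $[Z_R]$ and $[J]$ generate $K_m$.
\end{lemma}

\begin{proof}
The class of any scalar lies in $K_m$. Let $M\subset K_m$ be the submonoid of classes of scalars at $L$. Any parallel pair can be whiskered by $1$-morphisms to a pair of loops at $L$, without changing classes. So Lemma \ref{close}(i) shows that $M$ generates the group $K_m$.

Choose $1$-morphisms $f:L\to R$ and $g:R\to L$. If $z$ is a scalar at $L$, then $\cl{fzg}$ is a scalar at $R$ of class $[z]+[\cl{f1_Lg}]$. Put
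$$k_0=0,\qquad k_1=[S_L],\qquad k_2=[S_R]+[\cl{f1_Lg}].$$
It suffices to find generators $x_0,x_1,x_2$ of $K_m$ with $x_i\in k_i+M$.

Since $M$ contains two linearly independent elements, there is a surjective homomorphism $\ell:K_m\to\Z$ taking both signs on $M$. A submonoid of $\Z$ containing both signs is a subgroup, so $\ell(M)=\Z$. The kernel of $\ell$ has rank at most $2$. Let $e_1,e_2$ generate it and put $e_0=0$. Write $e_i-k_i=a_i-b_i$ with $a_i,b_i\in M$. Choose $b\in M$ such that $y=b+b_0+b_1+b_2$ satisfies $\ell(y)=1$. Then the elements $x_i=y+e_i$ generate $K_m$, and $x_i=k_i+a_i+(y-b_i)$ lies in $k_i+M$.
\end{proof}

We now construct five $(m+1)$-cells. For each $m$-cell $e:x\to y$ of $\QQ$, choose an $m$-morphism $\bar e:y\to x$. List all the composites $\bar e\circ_{m-1}e$ and $e\circ_{m-1}\bar e$ as $N_1,\dots,N_d$. By inserting $1$-morphisms between them and at both ends, form a $\circ_0$-composite $N$ of all the $N_i$ which is a loop at $L$. For each $i$ this gives a factorization $N=U_iN_iW_i$.

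All these factors are endomorphisms of $(m-1)$-morphisms. For such an endomorphism $A$, write $A^\circ$ for the identity parallel to it. Put
$$V=N^\circ=U_i^\circ N_i^\circ W_i^\circ,\qquad\nu=\cl N,\qquad v=\cl V.$$
Choose $1$-morphisms $h_i,h_i'$ such that $h_iU_i$ and $W_ih'_i$ are loops, and consider the finite list of scalars
\begin{equation}\label{list}
\nu^2v^2,\qquad\cl{h_iU_i},\qquad\cl{h_iU_i^\circ},\qquad\cl{W_ivh_i'},\qquad\cl{W_i^\circ\nu h_i'}\qquad(1\leq i\leq d).
\end{equation}
Let $S_L$ and $S_R$ be the products of the entries at $L$ and at $R$. Take $Z_L,Z_R,J$ from Lemma \ref{lattice}.

\begin{definition}
The computad $\QQ^+$ is obtained from $\QQ$ by adding the $(m+1)$-cells
\begin{gather*}
b_L:1_L\to Z_L,\qquad d_L:Z_LJ\to1_L,\qquad b_R:1_R\to Z_R,\qquad d_R:Z_R\to1_R,\\
a:NVVN\to VNNVJ.
\end{gather*}
\end{definition}

For $m$-morphisms, write $A\Rightarrow B$ if there is a morphism $A\to B$ in $(\QQ^+)^*$. Write $A\sim B$ if both $A\Rightarrow B$ and $B\Rightarrow A$. Both relations are transitive and are preserved by contexts.

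\begin{lemma}\label{symmetric}
The relations $\Rightarrow$ and $\sim$ coincide. The scalars \eqref{list} are invertible modulo $\sim$, and $Nv\sim V\nu$.
\end{lemma}

\begin{proof}
Closing the four factors $N$ and $V$ on both sides of $a$ gives $\nu^2v^2\Rightarrow\nu^2v^2J$. Since $Z_L$ is a multiple of $\nu^2v^2$, we obtain
\begin{equation}\label{cycle}
1_L\Rightarrow Z_L\Rightarrow Z_LJ\Rightarrow1_L.
\end{equation}
Thus $Z_L\sim1_L$ and $J\sim Z_LJ\sim1_L$. Also $Z_R\sim1_R$. Each scalar in \eqref{list} divides $Z_L$ or $Z_R$, so it is invertible modulo $\sim$. The same is then true of $\nu$ and $v$. Choose a scalar $x$ with $xv\sim\nu$.

We now have $NVVN\Rightarrow VNNV$. Close all factors except the first, second, third or fourth, and cancel invertible scalars on the left and on the right. The four results are
\begin{align*}
Nv^2\nu&\Rightarrow V\nu^2v, &&\text{hence}& N&\Rightarrow Vx,\\
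\nu Vv\nu&\Rightarrow vN\nu v, &&\text{hence}& xV&\Rightarrow N,\\
\nu vV\nu&\Rightarrow v\nu Nv, &&\text{hence}& Vx&\Rightarrow N,\\
\nu v^2N&\Rightarrow v\nu^2V, &&\text{hence}& N&\Rightarrow xV.
\end{align*}
So $Vx\sim N\sim xV$. This gives $Nv\sim V\nu$, and also
$$NVVN\sim(Vx)VV(xV)=V(xV)(Vx)V\sim VNNV\sim VNNVJ.$$
We have shown that the source and target of each of the five cells are related by $\sim$. By (P1), $A\Rightarrow B$ implies $A\sim B$.
\end{proof}

It follows that $\HH=\tau_m(\QQ^+)^*$ is the quotient of $\QQ^*$ by $\sim$.

\begin{lemma}\label{groupoid}
The $m$-category $\HH$ is an $m$-groupoid.
\end{lemma}

\begin{proof}
In $\HH$ we have $U_iN_iW_iv=U_i^\circ N_i^\circ W_i^\circ\nu$. Whiskering by $h_i$ and $h_i'$ and closing the two outer factors gives
$$\cl{h_iU_i}\,N_i\,\cl{W_ivh_i'}=\cl{h_iU_i^\circ}\,N_i^\circ\,\cl{W_i^\circ\nu h_i'}.$$
By Lemma \ref{symmetric}, $N_i$ is therefore an identity multiplied on both sides by invertible scalars. So it is invertible. Hence every $m$-cell of $\QQ$ has a left and a right inverse in $\HH$, and every $m$-morphism of $\HH$ is invertible.

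Suppose that $1\leq j<m$ and that all $(j+1)$-morphisms are equivalences. Any $j$-morphism has a morphism in the opposite direction by $(j-1)$-fullness, and the two composites are joined to identities by $j$-fullness. So it is an equivalence, and we conclude by descending induction.
\end{proof}

\begin{lemma}\label{hurewicz}
The $\omega$-category $(\QQ^+)^*$ is $m$-full.
\end{lemma}

\begin{proof}
Let $G$ be the abelian group of scalars at $L$ in $\HH$. Let $\mathrm B^mG\subset\HH$ be the subcategory consisting of $L$, its identities and these scalars. By Lemma \ref{groupoid} and fullness, any two parallel $j$-morphisms of $\HH$ with $j<m$ are equivalent. So the inclusion is a weak equivalence. Factor it as a trivial cofibration $\mathrm B^mG\to\HH'$ followed by a trivial fibration $\HH'\to\HH$. The first functor has a retraction $\mu$, which is a weak equivalence. By cofibrancy, the quotient functor $(\QQ^+)^*\to\HH$ lifts to $q:(\QQ^+)^*\to\HH'$.

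All compositions of $m$-morphisms in $\mathrm B^mG$ are given by addition. So there is a homomorphism $\chi:\Z^{\QQ_m}\to G$ with $\mu q(A)=\chi[A]$ for every $m$-morphism $A$. The functor $\mu q$ identifies the source and target of each $(m+1)$-cell. Hence $\chi$ vanishes on $[Z_L]$, $[Z_L]+[J]$ and $[Z_R]$, and therefore on $K_m$.

If $A,B$ are parallel $m$-morphisms, it follows that $\mu q(A)=\mu q(B)$. As $\mu$ is a weak equivalence, $qA\simeq qB$. So $A$ and $B$ are equivalent in the $m$-category $\HH$, which means that they are equal there. Thus $A\Rightarrow B$.
\end{proof}

\begin{lemma}\label{stage}
The computad $\QQ^+$ is an $(m+1)$-stage.
\end{lemma}

\begin{proof}
By Lemma \ref{hurewicz}, only the rank of $K_{m+1}\subset\Z^5$ remains to be checked. Let $\partial:\Z^5\to\Z^{\QQ_m}$ send a cell $e$ to $[t_me]-[s_me]$. By (P1) and (P2), $\partial[A]=[t_mA]-[s_mA]$ for every $(m+1)$-morphism $A$. So $K_{m+1}\subset\ker\partial$. The image of $\partial$ is $K_m$, which has rank at least $2$, so $K_{m+1}$ has rank at most $3$. It contains the class $b_L+a+d_L$ of the composite \eqref{cycle} and the class $b_R+d_R$ of $d_R\circ_mb_R$. So its rank is at least $2$.
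\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Start with $f:L\to R$ and $g:R\to L$ and four $2$-cells
$$\id_L\to gf,\qquad gf\to\id_L,\qquad\id_R\to fg,\qquad fg\to\id_R.$$
The resulting $2$-category is $0$-full and $1$-full. The group $K_2$ contains the independent classes of $\id_L\to gf\to\id_L$ and $\id_R\to fg\to\id_R$, and it lies in the kernel of the nonzero map $\partial:\Z^4\to\Z^2$. So this is a $2$-stage. Apply Lemma \ref{stage} repeatedly and take the union. The free $\omega$-category on the union is $j$-full for every $j$, so it is weakly contractible.

Finally, read the five cells of some dimension as relations. Then $d_R$ is the reverse of $b_R$, and $d_L$ follows from $b_L$ and $a$ by the first two steps of \eqref{cycle}.
\end{proof}

\subsection{Five cells are needed}

Let $\PP$ be an $n$-categorical resolution of $\Adj$. An invertible shape has no cups or caps, so every equivalence in $\Adj$ is an identity. By Theorem \ref{equifib}, the weak equivalence $F(\PP)\to\Adj$ is then a trivial fibration. Consequently $\pi:\PP^*\to\Adj$ has the right lifting property against $\partial\theta^{(k)}\to\theta^{(k)}$ for $k\leq n$. If $n$ is finite, any two parallel $n$-morphisms of $\PP^*$ are joined by a zigzag of $(n+1)$-morphisms.

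Choose lifts $r,u,c$ to $\PP^*$ of the corresponding generators of $\Adj$. Then $(l,r,u,c)$ is an adjunction in $F(\PP)$. By Corollary \ref{resolution}, we can also lift $\pi$ to a functor
$$\varphi:\PP^*\to\Adj[\Eq]^*.$$

\begin{definition}
Let $w\in\{l,r\}$ and $m\geq2$, and write $1_w$ for the identity $m$-morphism on $w$. An $(m+1)$-cell $e:A\to B$ of $\PP$ is a \textbf{$w$-birth} if $\varphi A=1_w\neq\varphi B$. It is a \textbf{$w$-death} if $\varphi A\neq1_w=\varphi B$.
\end{definition}

These are four disjoint classes of cells.

\begin{lemma}\label{births}
Let $w\in\{l,r\}$. For $2\leq m<n$, there are both a $w$-birth and a $w$-death among the $(m+1)$-cells of $\PP$. If $n$ is finite, some relation is a $w$-birth or a $w$-death.
\end{lemma}

\begin{proof}
We first construct, for finite $m$ with $2\leq m\leq n$, an $m$-morphism $z_m$ of $\PP^*$ which is parallel to $1_w$ and satisfies $\pi z_m=1_w$ and $\varphi z_m\neq1_w$. Let $z_2$ be the snake composite of $u$ and $c$ on $w$. Its image under $\varphi$ is an arc labelled by a path in $\Eq$ visiting both objects, so it is not an identity. Given $z_m$ with $m<n$, the lifting property provides $\alpha_m:1_w\to z_m$ and $\beta_m:z_m\to1_w$. Put $z_{m+1}=\beta_m\circ_m\alpha_m$. Since $\varphi\alpha_m$ has distinct source and target, \eqref{dim} gives $\dim\varphi z_{m+1}=m+1$.

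For $m<n$, decompose $\alpha_m$ as in (P1). Some factor $\kappa(e)$, with $e:A\to B$, satisfies
$$\varphi(\kappa(A))=1_w\neq\varphi(\kappa(B)).$$
By \eqref{dim}, $\varphi A$ and the images of all the morphisms in $\kappa$ have dimension at most $1$. So the image of $\kappa$ just whiskers by $1$-morphisms, and $\varphi A$ is the identity on a subword of $w$. If this subword were empty, then $\varphi B$ would be the empty word of arcs as well, contradicting $\varphi A\neq\varphi B$. Hence $\varphi A=1_w$, and $e$ is a $w$-birth. In the same way $\beta_m$ contains a $w$-death.

If $n$ is finite, apply the same argument to a zigzag from $1_w$ to $z_n$. The first step that changes the value of $\varphi$ comes from a $w$-birth or a $w$-death, according to its direction.
\end{proof}

To find one more cell, we use an $\omega$-category in which births and deaths have no effect.

\begin{lemma}\label{test}
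There is a weakly contractible $\omega$-category $\W$ with objects $L,R$, such that $\W(\id_L,\id_L)$ and $\W(\id_R,\id_R)$ are terminal, and $L\not\simeq R$ in $\W_{\leq q}$ for every finite $q\geq2$.
\end{lemma}

\begin{proof}
The $1$-morphisms of $\W$ are the composable words in $f:L\to R$ and $g:R\to L$. For $k\geq2$, a $k$-morphism between parallel words $w,w'$ is a table $\sigma$ with rows $(\sigma_i^-,\sigma_i^+)$, for $2\leq i\leq k$. Its entries are partial bijections from the positions of $w$ to the positions of $w'$, and we require
$$\sigma_k^-=\sigma_k^+,\qquad\sigma_{i+1}^\pm\subset\sigma_i^-\cap\sigma_i^+.$$
For $k\geq3$, the source or target is obtained by deleting the last row and putting $\sigma_{k-1}^-$ or $\sigma_{k-1}^+$ in both places of the row before it. The identity on a word is the identity bijection, and higher identities repeat the last row.

The operations $\circ_0$ and $\circ_1$ are entrywise juxtaposition and composition. For $j\geq2$, the table $\xi\circ_j\sigma$ keeps the common rows of index less than $j$, has $(\sigma_j^-,\xi_j^+)$ in row $j$, and is the entrywise intersection in the later rows. The only axiom that is not immediate is the interchange of $\circ_1$ with $\circ_j$. It follows from the identity
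$$(\beta\cap\beta')\circ(\alpha\cap\alpha')=(\beta\circ\alpha)\cap(\beta'\circ\alpha'),$$
which holds whenever $\alpha$ and $\alpha'$ are contained in a common partial bijection.

Any two parallel $k$-morphisms with $k\geq1$ are joined by a table whose last row is empty, so $\W$ is weakly contractible. The two homs in the statement are terminal because the empty word has no positions.

Suppose $\sigma$ is a strictly invertible $k$-morphism with inverse $\xi$, where $k\geq3$. Then $\sigma_{k-1}^-=\sigma_k^\pm\cap\xi_k^\pm=\sigma_{k-1}^+$, which forces $\sigma$ to be an identity. By descending induction, every equivalence of dimension at least $3$ in $\W_{\leq q}$ is an identity. So every $2$-equivalence is a total bijection, and no nonempty word is equivalent to an empty one. In particular $L\not\simeq R$.
\end{proof}

\begin{lemma}\label{fifth}
For finite $m$ with $3\leq m\leq n$, some $(m+1)$-cell of $\PP$ is neither a birth nor a death.
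\end{lemma}

\begin{proof}
Since $\W$ is weakly contractible, there is a functor $\Eq^*\to\W$ fixing $L$ and $R$. Composing $\varphi$ with the induced functor gives $\psi:\PP^*\to\Adj[\W]$. As $m\geq3$, an $m$-morphism of $\Adj[\W]$ parallel to $1_l$ or $1_r$ is a single arc labelled in $\W(\id_L,\id_L)$ or $\W(\id_R,\id_R)$. So it equals $1_l$ or $1_r$.

Suppose all $(m+1)$-cells are births or deaths. Then $\psi$ identifies the source and target of each of them, so it induces a functor
$$\tau_mF(\PP)=\tau_m\PP^*\to\Adj[\W]_{\leq m}=\Adj[\W_{\leq m-1}].$$
The image of $(l,r,u,c)$ is an adjunction. By Lemma \ref{T} and Proposition \ref{univ}, we get $L\simeq R$ in $\W_{\leq m-1}$. This contradicts Lemma \ref{test}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
There are $0$-cells over $X$ and over $Y$. The paths $l$ and $r$ show that there are $1$-cells between these two fibres in both directions. The $2$-morphism $u$ contains a $2$-cell whose image under $\pi$ increases word length, and $c$ contains one whose image decreases it. So there are at least two cells in each of the dimensions $0,1,2$. Lemma \ref{births} gives four cells in each finite dimension $k$ with $3\leq k\leq n$, and two relations if $n$ is finite. Lemma \ref{fifth} gives one more cell when $k\geq4$, and one more relation.
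\end{proof}

\section{Other versions of the main theorem}\label{more}

We first record the analogue of Theorem \ref{main}(c) for equivalences.

\begin{theorem}
Let $\QQ$ be a computad with exactly two $0$-cells such that $\QQ^*$ is weakly contractible. Then $\QQ$ has at least two $1$-cells, four $2$-cells and five $k$-cells for each $k\geq3$. There is such a computad attaining all these bounds.
\end{theorem}

\begin{proof}
By Corollary \ref{resolution}, $\Adj[\QQ]$ is a resolution of $\Adj$ for $n=\omega$. So the bounds follow from Proposition \ref{lower}. They are attained by Proposition \ref{upper}.
\end{proof}

In the rest of this section $\CC$ is any strict $\omega$-category. Since $\Map(\A,\CC)=\Map(\tau_n\A,\CC)$ when $\CC$ is an $n$-category, the statements include their analogues for finite $n$.

Following \cite[Section 5]{adj4}, consider the subcomputads
$$\Unit=\{X,Y,l,r,u\},\qquad\Cusp=\Unit\cup\{c,C_r\},\qquad\Sw=\Cusp\cup\{C_l^{-1},\SW\}$$
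of $\Adj_{(\omega,1)}$. For each of them, let $\Map^{\adj}$ be the full subgroupoid of $\Map$ defined as follows. For $\Unit$ we require that $(l,r,u)$ extends to an adjunction. For $\Cusp$ we require that $(l,r,u,c)$ is an adjunction and $C_r$ is an equivalence. For $\Sw$ we require that $C_r$, $C_l^{-1}$ and $\SW$ are equivalences.

\begin{theorem}
Each of the restriction maps
\begin{multline*}
\Map(\Adj_{(\omega,1)},\CC)\to\Map^{\adj}(\Sw,\CC)\to\Map^{\adj}(\Cusp,\CC)\\
\to\Map^{\adj}(\Unit,\CC)\to\Map^L(\theta^{(1)},\CC)
\end{multline*}
is a trivial fibration.
\end{theorem}

\begin{proof}
Apply Lemma \ref{transpose} to the inclusion of each subcomputad in $\Adj_{(\omega,1)}$, taking the above conditions as the definition of admissibility. They are preserved by functors and reflected by weak equivalences, which gives (1). In each case $u$ is an equivalence in $\TT_\CC(X,Y)$. So (2) follows from Proposition \ref{univ} and Lemma \ref{lifteq}, applied to the fibration of Lemma \ref{Tfib}. Together with Theorem \ref{main}, this shows that the map from the first term to any later term is a trivial fibration.

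It remains to observe that if $q$ and $pq$ are trivial fibrations, then so is $p$. Given a lifting problem for $\partial\theta^{(k)}\to\theta^{(k)}$ against $p$, lift the map from the cofibrant object $\partial\theta^{(k)}$ along $q$, and solve the resulting problem against $pq$.
\end{proof}

Finally, let $\Sigma$ denote suspension, so that a functor $\Sigma\A\to\CC$ is a pair of objects $x,y$ together with a functor $\A\to\CC(x,y)$. Let $\Map^L(\theta^{(k)},\CC)$ and $\Map^{\simeq}(\theta^{(k)},\CC)$ be the full subgroupoids of $\Map(\theta^{(k)},\CC)$ on the left adjoint $k$-morphisms and on the $k$-equivalences. The second map below is the subject of the other conjecture in \cite[Section 6]{adj4}; compare \cite{FHM}.

\begin{theorem}
Let $k\geq1$ and let $\PP$ be a coherent $\omega$-categorical presentation. The restriction maps
$$\Map(\Sigma^{k-1}\PP^*,\CC)\to\Map^L(\theta^{(k)},\CC),\qquad\Map(\Sigma^{k-1}\Eq^*,\CC)\to\Map^{\simeq}(\theta^{(k)},\CC)$$
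are trivial fibrations.
\end{theorem}

\begin{proof}
Fibrations and trivial fibrations induce maps of the same kind on hom $\omega$-categories. So the hypotheses of Lemma \ref{transpose} follow from Lemmas \ref{liftadj} and \ref{lifteq}, respectively, applied to iterated homs.
\end{proof}

\end{document}
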